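\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\D{{\mathcal D}}
\def\F{{\mathcal F}}
\def\H{{\mathcal H}}
\def\O{{\mathcal O}}
\def\Q{{\mathcal Q}}
\def\U{{\mathcal U}}
\def\W{{\mathcal W}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Relative commutants of core-preserving endomorphisms of ${\mathcal O}_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the $C^*$-algebras of the form $\lambda(\O_n)'\cap\O_n$, where $\lambda$ is a unital endomorphism of the Cuntz algebra $\O_n$ mapping the core UHF-subalgebra $\F_n$ into itself. Up to isomorphism, every unital $C^*$-subalgebra of $\O_n$ occurs. For $n=2$ this means every separable unital exact $C^*$-algebra. For every $n$ there is a gauge-equivariant $\lambda$ whose relative commutant contains a unital copy of $\O_n$. That copy can be embedded equivariantly if and only if $n\not\equiv3\pmod 4$, and in this case the relative commutants of equivariant endomorphisms are, up to equivariant isomorphism, exactly the gauge-invariant unital subalgebras. We also show that no isomorphism of $\O_2\otimes\O_2$ onto $\O_2$ maps $\F_2\otimes\F_2$ into $\F_2$, which answers a question of Conti, R{\o}rdam and Szyma\'nski.
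\end{abstract}

\section{Introduction}

Cuntz, \cite{Cun2}, parametrized the unital endomorphisms of $\O_n$ by its unitaries, with $u$ corresponding to $\lambda_u\colon S_i\mapsto uS_i$. If $u$ lies in the core $\F_n$, then $\lambda_u$ commutes with the gauge action and so preserves $\F_n$. Conti, R{\o}rdam and Szyma\'nski, \cite{CRS}, discovered that there are other core-preserving endomorphisms, and traced their existence to relative commutants which are not contained in $\F_n$. Such relative commutants had first appeared in \cite{CP}.

The main theorem of \cite{CRS} (Theorem 3.6 there) says that $\lambda_u(\O_2)'\cap\O_2$ contains a unital copy of $\O_2$ for some unitary $u\in\F_2$. Two questions were left open in that paper. The first, whether each core-preserving endomorphism agrees on $\F_n$ with some $\lambda_u$, $u\in\F_n$, was answered in the negative by Hayashi, Hong and Szyma\'nski, \cite{HHS}, through a study of finite dimensional relative commutants. The second is whether some isomorphism $\O_2\otimes\O_2\to\O_2$ maps $\F_2\otimes\F_2$ into $\F_2$. See also the survey \cite{CHS}. We are not aware of any earlier extension of the theorem to $n>2$, or of a description of the algebras which occur as relative commutants.

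We give such a description here. \emph{For every $n\ge2$ and every unital $C^*$-subalgebra $B$ of $\O_n$ there is a unitary $w\in\O_n\setminus\F_n$ such that}
$$\lambda_w(\F_n)\subseteq\F_n\qquad\text{\emph{and}}\qquad\lambda_w(\O_n)'\cap\O_n\cong B$$
(Theorem \ref{thm:main}). For $n=2$ this realizes every separable unital exact $C^*$-algebra as the whole relative commutant.

For unitaries in $\F_n$ the picture depends on $n$. The theorem of \cite{CRS} holds for all $n$ (Theorem \ref{thm:On}), but $\O_n\otimes\O_n$ embeds unitally and gauge-equivariantly in $\O_n$ if and only if $n\not\equiv3\pmod4$ (Corollary \ref{cor:mod4}). For these $n$, every gauge-invariant unital subalgebra of $\O_n$ is equivariantly isomorphic to $\lambda_u(\O_n)'\cap\O_n$ for some $u\in\F_n$. For $\lambda_u(\F_n)'\cap\O_n$ the same is true for all $n$ (Theorem \ref{thm:equiv}). Finally, the second question above has a negative answer (Theorem \ref{thm:noiso}).

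We do not use the theorem of \cite{CRS}. Its proof rests on the assertion that the half flip of $\O_2$ is approximately inner through gauge-invariant unitaries, and there is a $K_1$-obstruction to this (Remark \ref{rem:gap}). Our argument therefore also closes a gap in the case $n=2$. All references to \cite{CRS} are to the version arXiv:0910.1304.

The plan is as follows. Section \ref{sec:obs} fixes notation and finds a determinant obstruction. Section \ref{sec:exist} shows that there is no other obstruction. We keep the intertwining scheme of \cite{Ror2} and \cite{CRS}, and replace the half flip by an index for almost central unitaries, modelled on the invariant used by Katsura and Matui, \cite{KM}, for $\Z^2$-actions. In Section \ref{sec:presc} we cut a large relative commutant down to a prescribed one, by means of Baire's theorem and a gauge-invariant form of Farah's bicommutant theorem, \cite{Far}. Section \ref{sec:iso} deals with $\O_2\otimes\O_2$.

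\section{An obstruction}\label{sec:obs}

Fix $n\ge2$, and let $S_1,\dots,S_n$ be the generators of $\O_n$, \cite{Cun1}. For a word $\mu$ of length $|\mu|=k$ we write $S_\mu=S_{\mu_1}\cdots S_{\mu_k}$ and $P_\mu=S_\mu S_\mu^*$. The elements $S_\mu S_\nu^*$ with $|\mu|=|\nu|=k$ span the matrix algebra $\F_n^k$. These algebras generate $\F_n$, whose unique tracial state is denoted by $\tau$. The projections $P_\mu$ generate the diagonal $\D_n$. The gauge action is $\alpha_t(S_j)=e^{it}S_j$, and $x$ is homogeneous of degree $k$ if $\alpha_t(x)=e^{ikt}x$ for all $t$. A unital subalgebra always contains the unit of the ambient algebra.

The equivariant unital endomorphisms of $\O_n$ are exactly the $\lambda_u$ with $u\in\U(\F_n)$. One of them is $\varphi(x)=\sum_iS_ixS_i^*$, which equals $\lambda_\theta$ for the self-adjoint unitary $\theta=\sum_{i,j}S_iS_jS_i^*S_j^*$. We put
$$\psi_u=\Ad u\circ\varphi,\qquad\text{so that}\qquad\psi_u(x)=\sum_i\lambda_u(S_i)x\lambda_u(S_i)^*.$$
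The following identities are immediate:
\begin{gather}
\lambda_u\lambda_v=\lambda_{\lambda_u(v)u},\qquad \Ad y\circ\lambda_u=\lambda_{yu\varphi(y)^*},\qquad\psi_u=\lambda_{u\theta\varphi(u)^*},\label{eq:comp}\\
\psi_u\lambda_u=\lambda_u\varphi,\qquad\lambda_u(S_i)x=\psi_u(x)\lambda_u(S_i).\label{eq:psi}
\end{gather}
The commutant of $\lambda_u(\O_n)$ is the fixed point algebra of $\psi_u$. The range of $\psi_u^r$ commutes with $\lambda_u(\F_n^r)$, and so \emph{a subalgebra $E$ with $\psi_u(E)=E$ commutes with $\lambda_u(\F_n)$}; compare \cite[Section 2]{CRS}.

The group $\U(\F_n)$ is connected, and $\tau$ identifies $K_0(\F_n)$ with $\Z[1/n]$. The de la Harpe--Skandalis determinant, \cite{HS}, is the group homomorphism
$$\Delta\colon\U(\F_n)\to\R/\Z[1/n]$$
determined by $\Delta(e^{2\pi ih})=\tau(h)$ for $h=h^*$. Unital endomorphisms of $\F_n$ preserve $\tau$, and hence $\Delta$. For $a\in\U(\F_n)$ with $\|a-1\|<2$ put
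$$\ell(a)=\frac1{2\pi i}\,\tau(\log a)\in\R,$$
using the principal logarithm. Then $\ell(a)$ represents $\Delta(a)$, we have $\ell(a^*)=-\ell(a)$, and $\ell$ is invariant under $\varphi$ and under unitary conjugation.

\begin{lemma}\label{lem:ell}
Let $a,b,x$ be unitaries in $\F_n$, and let $(c_t)_{t\in[0,1]}$ be a continuous path in $\U(\F_n)$.
\begin{description}
\item[{\rm (i)}] If $\|c_t-1\|<2$ for all $t$ and $\Delta(c_t)$ is constant, then $\ell(c_t)$ is constant.
\item[{\rm (ii)}] If $\|a-1\|<1$ and $\|b-1\|<1$, then $\ell(ab)=\ell(a)+\ell(b)$.
\item[{\rm (iii)}] If $c_0=1$ and $\|[c_t,x]\|<2$ for all $t$, then $\ell(c_1xc_1^*x^*)=0$.
\end{description}
\end{lemma}

\begin{proof}
A continuous function from $[0,1]$ into a coset of $\Z[1/n]$ is constant. This gives (i), and gives (ii) when applied to $t\mapsto\ell(e^{t\log a}b)-t\ell(a)$. For (iii), apply (i) to the path $c_txc_t^*x^*$.
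\end{proof}

\begin{proposition}\label{prop:obs}
If $u,v,g\in\U(\F_n)$ satisfy $\psi_u\lambda_v=\lambda_v\lambda_g$, then
\begin{equation}\label{eq:det}
\Delta(g)=\frac{n-1}{4n}\quad\text{in }\R/\Z[1/n].
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:comp} the hypothesis reads $\psi_u(v)u\theta\varphi(u)^*=\lambda_v(g)v$. Taking determinants gives $\Delta(g)=\Delta(\theta)$. Now $\theta=e^{\pi ip}$, where the projection $p=(1-\theta)/2$ has trace $(n-1)/(2n)$. Thus $\Delta(\theta)=(n-1)/(4n)$.
\end{proof}

\section{An endomorphism of $\O_n$ whose relative commutant contains $\O_n$}\label{sec:exist}

We shall prove the converse of Proposition \ref{prop:obs} when $\lambda_g$ is an automorphism. Two known results are needed. The first is the Rokhlin property of the shift, which for $n=2$ goes back to \cite{BKRS}.

\begin{theorem}[Kishimoto, \cite{K95,K96}]\label{thm:roh}
Let $N$ be a power of $n$ and let $\delta>0$. There are $r\in\N$ and projections $e_j\in\F_n^r$, $j\in\Z/N\Z$, such that $\sum_je_j=1$ and $\|\varphi(e_j)-e_{j+1}\|<\delta$ for all $j$.
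\end{theorem}

This form, with a single cyclic tower, is obtained as follows. The two-sided shift on $\bigotimes_\Z M_n$ has the Rokhlin property, \cite{K96}, and hence so does its tensor product with the automorphism of $M_N$ given by a cyclic permutation. By \cite{K95} (see also \cite[Theorem 2.2]{KM}) these two automorphisms are conjugate, up to perturbation by a unitary arbitrarily close to $1$. This gives a cyclic tower for the two-sided shift. One perturbs it into a finite tensor product and translates it to the right.

\begin{theorem}[{Katsura--Matui, \cite[Proposition 4.6]{KM}}]\label{thm:KM}
For every $L_0>0$ there is $L>0$ with the following property. Let $A$ be a unital AF-algebra, let $\Gamma$ be the boundary of the square $[0,1]^2$, with the maximum metric, and let $z\colon\Gamma\to\U(A)$ be an $L_0$-Lipschitz map with $z(0,0)=1$ whose class in $K_1(C(\Gamma)\otimes A)$ is zero. Then $z$ extends to an $L$-Lipschitz map $[0,1]^2\to\U(A)$.
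\end{theorem}

Fix a free ultrafilter $\omega$ on $\N$. ``For most $m$'' means for all $m$ in a set belonging to $\omega$. A unitary $u$ in the norm ultrapower $(\F_n)_\omega\subseteq(\O_n)_\omega$ defines a homomorphism $\lambda_u\colon\O_n\to(\O_n)_\omega$ and an endomorphism $\psi_u$ of $(\O_n)_\omega$. The identities \eqref{eq:psi} and the remarks following them remain valid. The next lemma is the usual Rokhlin tower argument, as in \cite{Ror1}, arranged so that it can be applied to families of paths.

\begin{lemma}\label{lem:tower}
Let $u,x$ be unitaries in $(\F_n)_\omega$ and put $\Theta(a)=x\psi_u(a)$. Let $N$ be a power of $n$, and take $r$ and $e_j$ from Theorem \ref{thm:roh} with $\delta=N^{-2}$. For a path $H\colon[0,1]\to\U((\F_n)_\omega)$ set
$$Y(H)=\sum_{j=0}^{N-1}\Theta^{r+j}\big(H(j/N)\big)\,\lambda_u(e_j).$$
Then $Y(H)$ is unitary, and $\|Y(H)-Y(H')\|\le\sup_s\|H(s)-H'(s)\|$. If $H$ is $L$-Lipschitz and $H(0)=\Theta^N(H(1))$, then
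$$\|\Theta(Y(H))-Y(H)\|\le(L+1)/N.$$
\end{lemma}

\begin{proof}
We have $\Theta^r(a)=\Theta^r(1)\psi_u^r(a)$, and $\psi_u^r(a)$ commutes with every $\lambda_u(e_j)$. So a sum $\sum_j\Theta^r(a_j)\lambda_u(e_j)$ has norm at most $\max_j\|a_j\|$, and is unitary if all $a_j$ are. This proves the first two claims. By \eqref{eq:psi},
$$\Theta(Y(H))=\sum_{j=0}^{N-1}\Theta^{r+j+1}\big(H(j/N)\big)\lambda_u(\varphi(e_j)),$$
which is within $1/N$ of $\sum_{j=1}^N\Theta^{r+j}(H((j-1)/N))\lambda_u(e_j)$. If $H(0)=\Theta^N(H(1))$, then $Y(H)=\sum_{j=1}^N\Theta^{r+j}(H(j/N))\lambda_u(e_j)$. The last two sums differ by at most $L/N$.
\end{proof}

\begin{corollary}[cf.\ \cite{Ror1}]\label{cor:dense}
For each $u\in\U(\F_n)$ the set $\{yu\varphi(y)^*\mid y\in\U(\F_n)\}$ is dense in $\U(\F_n)$.
\end{corollary}

\begin{proof}
Given $g\in\U(\F_n)$, take $x=gu^*$. Any two unitaries of $\F_n$ are joined by a $4$-Lipschitz path in $\U(\F_n)$; let $H$ be one from $\Theta^N(1)$ to $1$. Then $y=Y(H)$ lies in $\F_n$, and $\|g-yu\varphi(y)^*\|=\|\Theta(y)-y\|\le5/N$.
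\end{proof}

We want to run this argument inside
$$\Q=\O_n'\cap(\F_n)_\omega=\{x\in(\F_n)_\omega\mid\varphi(x)=x\},$$
whose unitary group is not connected. Let $G$ be the group of real sequences modulo those which vanish for most $m$. For $x\in\U(\Q)$, represented by unitaries $x_m\in\F_n$, define
$$\ind(x)=\big(\ell(x_m\varphi(x_m)^*)\big)_m\in G.$$
The terms are defined for most $m$. Two representing sequences are joined termwise by paths whose lengths tend to zero along $\omega$, so $\ind(x)$ is well defined by Lemma \ref{lem:ell}(i).

\begin{lemma}\label{lem:range}
The map $\ind\colon\U(\Q)\to G$ is a homomorphism. Its range contains every sequence $(s_m)$ in $\Z[1/n]$ with $\lim_\omega s_m=0$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{lem:ell}(ii) and the identity $xy\varphi(xy)^*=\Ad x(y\varphi(y)^*)\cdot x\varphi(x)^*$.

Let $k\ge7$ and let $s\in\Z[1/n]$ satisfy $0\le s\le n^{-k-1}$. Let $\mu=(1,2,\dots,2)$ have length $k+1$, and choose a projection $f\le P_\mu$ in $\D_n$ with $\tau(f)=s$. The projections $\varphi^j(f)$, $0\le j\le k$, are mutually orthogonal. For
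$$x=\exp\Big(\frac{2\pi i}k\sum_{j=1}^{k-1}j\varphi^j(f)\Big)\quad\text{we get}\quad x\varphi(x)^*=\exp\Big(\frac{2\pi i}k\sum_{j=1}^k\varphi^j(f)\Big).$$
Hence $\|x-\varphi(x)\|\le2\pi/k$ and $\ell(x\varphi(x)^*)=s$. The unitary $x^*$ gives the value $-s$. Now apply this to each $s_m$, with $k=k_m\to\infty$ along $\omega$.
\end{proof}

\begin{proposition}\label{prop:path}
There is a constant $L$ such that every $x\in\U(\Q)$ with $\ind(x)=0$ is joined to $1$ by an $L$-Lipschitz path in $\U(\Q)$.
\end{proposition}

\begin{proof}
Let $L$ be given by Theorem \ref{thm:KM} for $L_0=2\pi$. Represent $x$ by unitaries $x_m\in\bigcup_k\F_n^k$, and write $x_m=e^{2\pi ih_m}$ with $h_m=h_m^*$ and $\|h_m\|\le1/2$. Fix a power $N$ of $n$. The unitaries
$$b_m=x_m\varphi^N(x_m)^*=\prod_{j=0}^{N-1}\varphi^j\big(x_m\varphi(x_m)^*\big)$$
tend to $1$ along $\omega$, and $\ell(b_m)=0$ for most $m$ by Lemma \ref{lem:ell}(ii). For these $m$ define a $2\pi$-Lipschitz map $z_m\colon\Gamma\to\U(\F_n)$ by
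\begin{align*}
z_m(s,0)&=1,& z_m(s,1)&=e^{s\log b_m}\varphi^N(x_m),\\
z_m(1,t)&=e^{2\pi ith_m},& z_m(0,t)&=\varphi^N(e^{2\pi ith_m}).
\end{align*}
Its class in $K_1(C(\Gamma)\otimes\F_n)\cong K_0(\F_n)=\Z[1/n]$ is the winding number
$$\frac1{2\pi i}\int_\Gamma\tau(z_m^*\,dz_m)=\tau(h_m)-\ell(b_m)-\tau(\varphi^N(h_m))=0.$$
So $z_m$ has an $L$-Lipschitz extension to the square. Together these extensions give an $L$-Lipschitz map $z\colon[0,1]^2\to\U((\F_n)_\omega)$ with
$$z(s,0)=1,\qquad z(s,1)=x,\qquad z(0,t)=\varphi^N(z(1,t)).$$
Apply Lemma \ref{lem:tower} with both unitaries equal to $1$, so that $\Theta=\varphi$. Since $\varphi(x)=x$, the formula $p_N(t)=Y(z(\,\cdot\,,t))$ defines a unitary path from $1$ to $x$, and $\|\varphi(p_N(t))-p_N(t)\|\le(L+1)/N$ for all $t$.

The same formula, applied termwise, represents $p_N$ by $L$-Lipschitz paths $p_{N,m}$ in $\U(\F_n)$ starting at $1$. By equicontinuity,
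$$\|p_{N,m}(1)-x_m\|\le\frac1N,\qquad\sup_t\|\varphi(p_{N,m}(t))-p_{N,m}(t)\|\le\frac{L+2}N$$
for most $m$. Choose $N_m\to\infty$ along $\omega$ so slowly that these inequalities hold with $N=N_m$ for most $m$. Then $(p_{N_m,m})_m$ represents the required path.
\end{proof}

Now fix $g\in\U(\F_n)$ such that $\lambda_g$ is an automorphism of $\O_n$, and put
$$d(u)=g^*u\theta\varphi(u)^*,\qquad\W=\{u\in\U((\F_n)_\omega)\mid d(u)=1\}.$$
By \eqref{eq:comp}, $u\in\W$ if and only if $\psi_u$ restricts to $\lambda_g$ on $\O_n$. The set $\W$ is nonempty, by Corollary \ref{cor:dense} applied to $\theta$. For $u\in\W$, represented by unitaries $u_m$, put
$$\ind_g(u)=\big(\ell(d(u_m))\big)_m\in G.$$
This is well defined by Lemma \ref{lem:ell}(i), because $\Delta\circ d$ has the constant value $\Delta(\theta)-\Delta(g)$ on $\U(\F_n)$.

\begin{lemma}\label{lem:torsor}
Let $u\in\W$ and $x\in\U(\Q)$. Then
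\begin{description}
\item[{\rm (i)}] $\lambda_u(\F_n)\subseteq\Q$, $\psi_u(\Q)\subseteq\Q$, and $\W=\U(\Q)u$;
\item[{\rm (ii)}] $\ind_g(xu)=\ind(x)+\ind_g(u)$;
\item[{\rm (iii)}] $\ind(\psi_u(x))=\ind(x)$.
\end{description}
\end{lemma}

\begin{proof}
Since $\psi_u(\O_n)=\O_n$, both $\lambda_u(\F_n)$ and $\psi_u(\Q)$ commute with $\O_n$. For the same reason, $\psi_{u'}=\Ad(u'u^*)\circ\psi_u$ agrees with $\psi_u$ on $\O_n$ if and only if $u'u^*$ commutes with $\O_n$. This proves (i).

The identities
\begin{align*}
d(xu)&=(g^*xgx^*)\cdot\Ad x(d(u))\cdot(x\varphi(x)^*),\\
d(ux)&=\Ad(g^*u)\Big((x\theta x^*\theta)\cdot\Ad\theta(x\varphi(x)^*)\Big)\cdot d(u)
\end{align*}
hold for arbitrary unitaries. Apply them to representatives $x_m$ and $u_m$. All the factors tend to $1$ along $\omega$. The sequence $(x_m)$ asymptotically commutes with $\F_n$, uniformly on compact sets, so by Lemma \ref{lem:ell}(iii) the function $\ell$ vanishes on the two commutators for most $m$. Lemma \ref{lem:ell}(ii) now gives (ii), and also $\ind_g(ux)=\ind(x)+\ind_g(u)$. As $ux=\psi_u(x)u$, comparison with (ii) gives (iii).
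\end{proof}

\begin{proposition}\label{prop:unique}
For every $\varepsilon>0$ there is $\delta\in(0,1)$ with the following property. If $u,u'\in\U(\F_n)$ satisfy
$$\|d(u)-1\|<\delta,\qquad\|d(u')-1\|<\delta,\qquad\ell(d(u))=\ell(d(u')),$$
then there is $y\in\U(\F_n)$ with $\|y-\varphi(y)\|<\varepsilon$ and $\|u'-yu\varphi(y)^*\|<\varepsilon$.
\end{proposition}

\begin{proof}
Suppose this fails for some $\varepsilon$. Counterexamples for $\delta=1/m$ define $u,u'\in\W$ with $\ind_g(u)=\ind_g(u')$. By Lemma \ref{lem:torsor}, $x=u'u^*$ is a unitary in $\Q$ of index zero. With $\Theta=x\psi_u(\,\cdot\,)$, the same holds for
$$\Theta^N(1)=x\psi_u(x)\cdots\psi_u^{N-1}(x).$$
Let $L$ be as in Proposition \ref{prop:path}, choose a power $N$ of $n$ with $(L+1)/N<\varepsilon$, and let $H$ be an $L$-Lipschitz path in $\U(\Q)$ from $\Theta^N(1)$ to $1$. The unitary $y=Y(H)$ of Lemma \ref{lem:tower} belongs to $\Q$ by Lemma \ref{lem:torsor}(i). Thus $\varphi(y)=y$ and
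$$\|u'-yu\varphi(y)^*\|=\|\Theta(y)-y\|<\varepsilon.$$
Lifting $y$ to a sequence of unitaries gives a contradiction.
\end{proof}

\begin{theorem}\label{thm:exist}
Let $g\in\U(\F_n)$ be such that $\lambda_g$ is an automorphism of $\O_n$. There are unitaries $u,v\in\F_n$ with $\psi_u\lambda_v=\lambda_v\lambda_g$ if and only if $\Delta(g)=(n-1)/(4n)$ in $\R/\Z[1/n]$.
\end{theorem}

\begin{proof}
Necessity is Proposition \ref{prop:obs}. Assume that $\Delta(g)=\Delta(\theta)$. Then $\ind_g$ of any element of $\W$ is represented by a sequence in $\Z[1/n]$ tending to zero along $\omega$. By Lemmas \ref{lem:range} and \ref{lem:torsor}(ii), $\ind_g$ vanishes at some element of $\W$. Consequently there are unitaries $a\in\F_n$ with $\ell(d(a))=0$ and with $\|d(a)-1\|$ arbitrarily small.

Let $\delta_m$ decrease to zero and satisfy Proposition \ref{prop:unique} for $\varepsilon=2^{-m}$. Choose $a_m\in\U(\F_n)$ with $\|d(a_m)-1\|<\delta_m$ and $\ell(d(a_m))=0$, and then $y_m\in\U(\F_n)$ with
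$$\|y_m-\varphi(y_m)\|<2^{-m},\qquad\|a_m-y_ma_{m+1}\varphi(y_m)^*\|<2^{-m}.$$
Put $z_m=y_1\cdots y_{m-1}$. These estimates show that $u_m=z_ma_m\varphi(z_m)^*$ and $v_m=z_m\varphi(z_m)^*$ converge, say to $u$ and $v$ in $\U(\F_n)$. Since $\lambda_{v_m}=\Ad z_m$, we have
$$\psi_{u_m}\lambda_{v_m}=\Ad(z_ma_m)\circ\varphi=\lambda_{v_m}\psi_{a_m}=\lambda_{v_m}\lambda_{gd(a_m)}.$$
Letting $m\to\infty$ completes the proof.
\end{proof}

For the rest of the paper put $q=-1$ if $n\equiv3\pmod4$, and $q=1$ otherwise. Thus $\lambda_q$ is either $\alpha_\pi$ or the identity.

\begin{corollary}\label{cor:mod4}
There are $u,v\in\U(\F_n)$ with $\psi_u\lambda_v=\lambda_v\lambda_q$. There is a unital embedding $\O_n\otimes\O_n\to\O_n$ intertwining $\alpha_t\otimes\alpha_t$ with $\alpha_t$ for all $t$ if and only if $n\not\equiv3\pmod4$.
\end{corollary}

\begin{proof}
The number $(n-1)/(4n)$ lies in $\Z[1/n]$ if $n$ is even or $n\equiv1\pmod4$. Otherwise it lies in the nonzero coset $\frac12+\Z[1/n]$. So $g=q1$ always satisfies \eqref{eq:det}, and $g=1$ does so exactly when $n\not\equiv3\pmod4$. An embedding as in the statement amounts to a pair $\lambda_u,\lambda_v$ with $u,v\in\U(\F_n)$ and commuting ranges, that is, with $\psi_u\lambda_v=\lambda_v$.
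\end{proof}

If the second copy of $\O_n$ need not be equivariant, one choice of $g$ serves for all $n$.

\begin{theorem}\label{thm:On}
For every $n\ge2$ there is a unitary $u\in\F_n$ such that $\lambda_u(\O_n)'\cap\O_n$ contains a unital copy of $\O_n$. This copy lies in a simple, gauge-invariant, unital subalgebra of $\lambda_u(\O_n)'\cap\O_n$.
\end{theorem}

\begin{proof}
The unitary $g=P_1+i(1-P_1)$ has determinant $\tau(1-P_1)/4=(n-1)/(4n)$. The automorphism $\beta=\lambda_g$ has order four, fixes $S_1$, and multiplies the other generators by $i$. Take $u,v$ from Theorem \ref{thm:exist}, and let $\O_n^\beta$ be the fixed point algebra. Then $\lambda_v(\O_n^\beta)$ is gauge-invariant and commutes with $\lambda_u(\O_n)$. With $\mu=(2,2,2)$, the elements
$$R_1=1-P_\mu+S_\mu S_1S_\mu^*,\qquad R_j=S_\mu S_j\quad(2\le j\le n)$$
are isometries in $\O_n^\beta$. Their range projections are $1-P_\mu+P_{\mu1}$ and $P_{\mu j}$, and these add up to $1$. So they generate a unital copy of $\O_n$.

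Nontrivial quasi-free automorphisms of $\O_n$ are outer, \cite{ETW}. Hence $\O_n\rtimes_\beta\Z/4\Z$ is simple, \cite{K81}, and so is its corner $\O_n^\beta$.
\end{proof}

\begin{corollary}
For every $n\ge2$ there is a unital embedding $\O_n\otimes\O_n\to\O_n$ which maps $\F_n\otimes\F_n$ into $\F_n$.
\end{corollary}

\begin{proof}
Only the case $q=-1$ remains. A separable unital nuclear $C^*$-algebra satisfying the UCT embeds unitally in $\O_n$ whenever there is a homomorphism of $K_0$-groups preserving the class of the unit; this is Kirchberg's existence theorem, see \cite[Theorem A]{Gab}. It applies to the rotation algebra generated by two anticommuting unitaries, since there $[1]$ generates a direct summand of $K_0\cong\Z^2$.

Let $\lambda$ be the endomorphism of Theorem \ref{thm:On}. By the above there are unitaries $a,b\in\lambda(\O_n)'\cap\O_n$ with $ab=-ba$. With $u,v$ as in Corollary \ref{cor:mod4}, $\lambda_u(S_i)$ anticommutes with $\lambda_v(S_j)$ and $\lambda_v(S_j)^*$, by \eqref{eq:psi}. So $S_i\mapsto a\lambda\lambda_u(S_i)$ and $S_j\mapsto b\lambda\lambda_v(S_j)$ define endomorphisms with commuting ranges. On $\F_n$ they agree with $\lambda\lambda_u$ and $\lambda\lambda_v$.
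\end{proof}

\section{Endomorphisms with prescribed relative commutant}\label{sec:presc}

In the next two results $A$ is a $C^*$-algebra with a circle action, of one of two kinds:
\begin{description}
\item[{\rm (I)}] $A=\O_n$, with the gauge action;
\item[{\rm (II)}] $A$ is separable, simple, unital and infinite dimensional, with the trivial action.
\end{description}
We write $A_0$ for the fixed point algebra. In case (II) the following lemma is a quantitative form of the theorem of Farah, \cite{Far}. The argument combines Voiculescu's theorem with Day's convexity trick, and the new point is that in case (I) it can be carried out inside the core.

\begin{lemma}\label{lem:bicomm}
Let $C$ be an invariant unital $C^*$-subalgebra of $A$ and let $x\in A$. There is a contraction $h\in C'\cap(A_0)_\omega$ with $\|[h,x]\|\ge\dist(x,C)$.
\end{lemma}

\begin{proof}
We may assume that $\delta=\dist(x,C)>0$. The homogeneous elements of $C$ span a dense subspace. It therefore suffices, given homogeneous $c_1,\dots,c_l\in C$ and $\varepsilon>0$, to find a contraction $h\in A_0$ with
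\begin{equation}\label{eq:h}
\max_j\|[h,c_j]\|<\varepsilon,\qquad\|[h,x]\|>\delta-\varepsilon.
\end{equation}

Choose a representation $\pi$ of $A$ on a separable Hilbert space $\H$ whose restriction to $A_0$ is irreducible. In case (I), let $\H$ have a basis indexed by the infinite words which are eventually equal to $1$, and let $S_i$ prefix the letter $i$. Extend $\pi$ normally to $A^{**}\supseteq A_0^{**}$, and let $z$ be the smallest central projection of $A_0^{**}$ with $\pi(z)=1$. Then $\pi$ maps $zA_0^{**}$ isomorphically onto $B(\H)$.

We claim that $z$ is central in $A^{**}$. Only case (I) needs proof. Since $z$ commutes with $\F_n^1$, we have $z=\varphi(z')$ with $z'=S_1^*zS_1\in\F_n^{**}$. The projection $z'$ is central in $\F_n^{**}$, because $z$ commutes with $\varphi(\F_n)$. So is $\varphi(z)$, which commutes with $\F_n^1$ and with $\varphi(\F_n)$. Both are mapped to $1$ by $\pi$, so both dominate $z$. Hence $\varphi(z)\ge z=\varphi(z')\ge\varphi(z)$. Thus $\varphi(z)=z$, which proves the claim.

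By the Hahn--Banach theorem there is a functional of norm one on $A$ which vanishes on $C$ and takes the value $\delta$ at $x$. Write it as $\langle\rho(\,\cdot\,)\xi,\eta\rangle$, with $\rho$ a unital representation on a separable Hilbert space and $\xi,\eta$ unit vectors. The projection $P$ onto the closure of $\rho(C)\xi$ commutes with $\rho(C)$. Since $P\xi=\xi$ and $P\eta=0$, we have $\|[P,\rho(x)]\|\ge\delta$. The representation $\pi$ is faithful and its range contains no nonzero compact operator. By Voiculescu's theorem, \cite{Voi}, it is approximately unitarily equivalent to $\pi\oplus\rho$. Transporting $0\oplus P$ to $\H$, we obtain a projection $p\in zA_0^{**}$ with
$$\max_j\|\pi([p,c_j])\|<\varepsilon,\qquad\|\pi([p,x])\|>\delta-\varepsilon.$$
Put $b_j=[p,c_j]$. Homogeneity gives $c_j^*A_0^{**}c_j\subseteq A_0^{**}$, and $z$ is central, so $b_j^*b_j\in zA_0^{**}$. Hence $\|b_j\|=\|\pi(b_j)\|$, and $p$ satisfies \eqref{eq:h} in $A^{**}$.

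Choose $f\in A^*$ of norm one with $\operatorname{Re}f([p,x])>\delta-\varepsilon$. Let $K$ be the convex set of self-adjoint contractions $h\in A_0$ with $\operatorname{Re}f([h,x])>\delta-\varepsilon$. By Kaplansky's theorem $p$ lies in the weak$^*$ closure of $K$. Put $T(h)=([h,c_1],\dots,[h,c_l])\in A^l$. If $T(K)$ missed the open ball of radius $\varepsilon$, there would be a functional $F$ of norm one on $A^l$ with $\operatorname{Re}F\circ T\ge\varepsilon$ on $K$. This inequality would pass to $p$, contradicting $\max_j\|b_j\|<\varepsilon$. So some $h\in K$ satisfies \eqref{eq:h}.
\end{proof}

\begin{proposition}\label{prop:baire}
Let $C$ be an invariant unital $C^*$-subalgebra of $A$, and let $M$ be a unital $C^*$-subalgebra of $C\cap A_0$. Suppose that $C'\cap M_\omega$ contains a unital copy of the matrix algebra $M_n$. Then there is an equivariant unital embedding $\sigma\colon C\to A$ such that
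$$\sigma(M)'\cap A=\sigma(M'\cap C).$$
\end{proposition}

\begin{proof}
The set $\Sigma$ of equivariant unital embeddings $C\to A$ is nonempty, and is completely metrizable in the topology of pointwise norm convergence. For $x\in A$ and $k\ge1$ let $\Sigma_{x,k}$ be the set of $\sigma\in\Sigma$ for which there is a contraction $a\in M$ with
$$\dist(x,\sigma(C))<3n^2\|[x,\sigma(a)]\|+1/k.$$
This set is open, since $\sigma\mapsto\dist(x,\sigma(C))$ is upper semicontinuous. We show that it is dense.

Let $\sigma\in\Sigma$ and put $D=\sigma(C)'\cap(A_0)_\omega$. By hypothesis $D$ contains a unital system of $n\times n$ matrix units $e_{ij}\in\sigma(M)_\omega$. Let
$$s=\sup\{\|[x,we_{ij}w^*]\|\mid w\in\U(D),\ 1\le i,j\le n\},$$
and let $D_1$ be the commutant of the $e_{ij}$ in $D$. For $b\in\U(D_1)$ we have
\begin{equation}\label{eq:units}
be_{12}=we_{12}w^*,\qquad\text{where } w=be_{11}+1-e_{11}.
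\end{equation}
So $\|[x,be_{12}]\|\le s$, and by the Russo--Dye theorem this holds for all contractions $b\in D_1$. Every contraction $h\in D$ has the form $\sum_{i,j}e_{i1}(b_{ij}e_{12})e_{2j}$ with contractions $b_{ij}\in D_1$. Hence $\|[x,h]\|\le3n^2s$, and Lemma \ref{lem:bicomm} gives $\dist(x,\sigma(C))\le3n^2s$.

We can thus choose $w\in\U(D)$ and $i,j$ with
$$\dist(x,\sigma(C))<3n^2\|[x,we_{ij}w^*]\|+1/k.$$
Represent $w$ by unitaries $w_m\in A_0$, and $e_{ij}$ by $(\sigma(a_m))_m$ with contractions $a_m\in M$. Since $w$ commutes with $\sigma(C)$, the embeddings $\sigma_m=\Ad w_m\circ\sigma\in\Sigma$ converge to $\sigma$ along $\omega$. Moreover $\|[x,\sigma_m(a_m)]\|\to\|[x,we_{ij}w^*]\|$. By upper semicontinuity $\sigma_m\in\Sigma_{x,k}$ for most $m$, which proves density.

By Baire's theorem some $\sigma$ lies in $\Sigma_{x,k}$ for all $k$ and all $x$ in a countable dense subset of $A$. By continuity in $x$,
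$$\dist(x,\sigma(C))\le3n^2\sup\{\|[x,\sigma(a)]\|\mid a\in M,\ \|a\|\le1\}$$
for every $x\in A$. Hence $\sigma(M)'\cap A\subseteq\sigma(C)$, and the assertion follows since $\sigma$ is injective.
\end{proof}

To compute $M'\cap C$ we use a standard averaging argument.

\begin{lemma}\label{lem:avg}
Let $\eta$ be a unital $*$-homomorphism from $\O_n$ into a $C^*$-algebra, and let $E$ be a $C^*$-subalgebra commuting with $\eta(\F_n)$. If $x$ lies in the closed linear span of $E\eta(\O_n)$ and commutes with $\eta(\F_n)$, then $x\in E$.
\end{lemma}

\begin{proof}
Let $\phi(a)=\frac1n\sum_iS_i^*aS_i$. The Haar average of $waw^*$ over $w\in\U(\F_n^m)$ is $\varphi^m\phi^m(a)$. Take $a=S_\mu S_\nu^*$. If $|\mu|=|\nu|\le m$, the average is $\tau(a)1$. If $|\mu|\ne|\nu|$, then $n\phi(a)$ is zero or a word of the same degree, so the average has norm at most $n^{-m}$. Thus the averages of any $a\in\O_n$ converge to a scalar. It follows that the averages of $x$ over $\eta(\U(\F_n^m))$ converge to an element of $E$. But all of them are equal to $x$.
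\end{proof}

\begin{proposition}\label{prop:cut}
Let $u\in\U(\F_n)$, and let $E$ be a gauge-invariant unital $C^*$-subalgebra of $\O_n$ with $\psi_u(E)=E$. There are $u'\in\U(\F_n)$ and an equivariant isomorphism $\sigma$ of $E$ onto $\lambda_{u'}(\F_n)'\cap\O_n$ such that $\sigma\psi_u=\psi_{u'}\sigma$ on $E$.
\end{proposition}

\begin{proof}
The algebra $E$ commutes with $M=\lambda_u(\F_n)$. Since $\psi_u(E)=E$, it follows from \eqref{eq:psi} that the closed linear span $C$ of $E\lambda_u(\O_n)$ is a $C^*$-algebra. It is gauge-invariant, and $M'\cap C=E$ by Lemma \ref{lem:avg}. Lemma \ref{lem:torsor}(i), with $g=1$, shows that $\Q$ contains a unital copy of $M_n$. Applying $\lambda_u$ termwise gives such a copy in $C'\cap M_\omega$.

Let $\sigma\colon C\to\O_n$ be given by Proposition \ref{prop:baire}. The endomorphism $\sigma\lambda_u$ is equivariant, so it equals $\lambda_{u'}$ for some $u'\in\U(\F_n)$. Then $\lambda_{u'}(\F_n)'\cap\O_n=\sigma(E)$. Finally, $\sigma\psi_u=\psi_{u'}\sigma$ on $E$ because $\sigma(\lambda_u(S_i))=\lambda_{u'}(S_i)$.
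\end{proof}

For $u\in\U(\F_n)$, both $\lambda_u(\F_n)'\cap\O_n$ and $\lambda_u(\O_n)'\cap\O_n$ are gauge-invariant unital subalgebras of $\O_n$. We can now prove the converse.

\begin{theorem}\label{thm:equiv}
Let $B$ be a gauge-invariant unital $C^*$-subalgebra of $\O_n$. There is a unitary $u\in\F_n$ such that $\lambda_u(\F_n)'\cap\O_n$ is equivariantly isomorphic to $B$. If $n\not\equiv3\pmod4$, or if $\alpha_\pi$ fixes $B$ pointwise, then one can also arrange that
$$\lambda_u(\O_n)'\cap\O_n=\lambda_u(\F_n)'\cap\O_n.$$
The unitaries $u$ with these properties are dense in $\U(\F_n)$.
\end{theorem}

\begin{proof}
Take $u_1,v_1\in\U(\F_n)$ with $\psi_{u_1}\lambda_{v_1}=\lambda_{v_1}\lambda_q$, and apply Proposition \ref{prop:cut} to $u_1$ and $E=\lambda_{v_1}(B)$. We obtain $u\in\U(\F_n)$ and an equivariant isomorphism $B\to\lambda_u(\F_n)'\cap\O_n$ which carries $\lambda_q$ to $\psi_u$. Under either additional hypothesis $\lambda_q$ is the identity on $B$, and this gives the displayed equality. Replacing $u$ by $yu\varphi(y)^*$, with $y\in\U(\F_n)$, conjugates both relative commutants by $y$. So density follows from Corollary \ref{cor:dense}.
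\end{proof}

For $n\equiv3\pmod4$ the displayed equality cannot be arranged when $B=\O_n$, by Corollary \ref{cor:mod4}. For these $n$ we do not have a complete list of the algebras $\lambda_u(\O_n)'\cap\O_n$ with $u\in\F_n$. Once all core-preserving endomorphisms are allowed, neither the congruence nor gauge invariance plays a role.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and let $B$ be any unital $C^*$-subalgebra of $\O_n$. There is a unitary $w\in\O_n\setminus\F_n$ such that $\lambda_w(\F_n)\subseteq\F_n$ and $\lambda_w(\O_n)'\cap\O_n\cong B$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:On} there are an equivariant unital endomorphism $\lambda$ and a simple, gauge-invariant, unital subalgebra $A$ of $\lambda(\O_n)'\cap\O_n$ which contains a unital copy of $\O_n$. Let $X=\{1,\dots,n\}^\Z$, with the shift $(s\xi)_k=\xi_{k+1}$.

\smallskip\noindent
\emph{Step 1. There are unitaries $g_1,\dots,g_n\in A$, not all in $\F_n$, with $\{g_1,\dots,g_n\}'\cap A\cong B$.}

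Apply Theorem \ref{thm:On} inside the copy of $\O_n$ in $A$. This gives a unital embedding $\eta\colon\O_n\to A$ and a unital copy $B_0\subseteq A$ of $B$ commuting with its range. Put $M=\eta(\F_n)$ and $C=C^*(M,B_0)$. Then $M'\cap C=B_0$ by Lemma \ref{lem:avg}, and the sequences $(\eta\varphi^m(S_iS_j^*))_m$ are matrix units in $C'\cap M_\omega$. Case (II) of Proposition \ref{prop:baire} yields a unital copy $\widetilde M$ of $\F_n$ in $A$ with $\widetilde M'\cap A\cong B$.

The computation \eqref{eq:units}, done in $A$, shows that the unitary conjugates of $\widetilde M$ generate $A$. As $A$ is infinite, it is not contained in $\F_n$. After a conjugation we may therefore assume that $\widetilde M\not\subseteq\F_n$. Finally, $\F_n=\bigotimes M_n$ is generated by two unitaries, namely a unitary generator of $\D_n$ and its image under conjugation by the Fourier matrix in each tensor factor. So we can take for $g_1,\dots,g_n$ unitaries generating $\widetilde M$.

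\smallskip\noindent
\emph{Step 2. There is $u\in\U(\F_n)$ such that $\lambda_u(\F_n)'\cap\O_n$ is isomorphic to $C(X,A)$, with the gauge action acting pointwise and with $\psi_u(f)=f\circ s$.}

Take $u_1,v_1\in\U(\F_n)$ with $\psi_{u_1}\lambda_{v_1}=\lambda_{v_1}\lambda_q$, and write $\rho_1=\lambda_{u_1}$ and $\rho_2=\lambda_{v_1}$. Then $\rho_1(\F_n)$ commutes with $\rho_2(\O_n)$, and $\rho_2(\F_n)$ commutes with $\rho_1(\O_n)$. As in \cite[Proposition 3.3]{CRS}, the unitary $U=\sum_i\rho_2(S_i)\rho_1(S_i)^*\in\F_n$ implements a two-sided shift: a direct computation gives
$$U^{-k}\rho_1(P_j)U^k=\rho_1\varphi^k(P_j),\qquad U^{k+1}\rho_1(P_j)U^{-k-1}=\rho_2\varphi^k(P_j)\qquad(k\ge0).$$
These projections generate the copy of $\D_n\otimes\D_n$ inside $C^*(\rho_1(\F_n),\rho_2(\F_n))\cong\F_n\otimes\F_n$. Hence there is a unital embedding $\iota\colon C(X)\to\F_n$ sending the indicator function of $\{\xi\mid\xi_k=j\}$ to $U^k\rho_1(P_j)U^{-k}$, for $k\in\Z$. It satisfies $U\iota(f)U^*=\iota(f\circ s)$.

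The three algebras $\lambda\rho_1(\O_n)$, $\lambda\rho_2(\F_n)$ and $A$ commute with one another. Put $V=\lambda\rho_2(U)$, and define $u_2\in\U(\F_n)$ by $\lambda_{u_2}(S_i)=V\lambda\rho_1(S_i)$. Let $E$ be generated by $\lambda\rho_2\iota(C(X))$ and $A$. Since $A$ is simple, $E\cong C(X,A)$. This algebra is gauge-invariant, with the pointwise action. It commutes with $\lambda\rho_1(\O_n)$, so $\psi_{u_2}(f)=VfV^*=f\circ s$ for $f\in E$. Now apply Proposition \ref{prop:cut} to $u_2$ and $E$.

\smallskip\noindent
\emph{Step 3. Construction of $w$.}

Identify $\lambda_u(\F_n)'\cap\O_n$ with $C(X,A)$ as in Step 2. Define a unitary $z$ in this algebra by $z(\xi)=g_{\xi_0}$, and put $w=zu$. Since $z$ is not fixed by the gauge action, $w\notin\F_n$. Since $z$ commutes with $\lambda_u(\F_n)$, induction on $k$ shows that $\lambda_w=\lambda_u$ on $\F_n^k$, see \cite[Proposition 2.1]{CRS}. Therefore $\lambda_w(\F_n)\subseteq\F_n$, and $\lambda_w(\O_n)'\cap\O_n$ is the fixed point algebra of $\psi_w=\Ad z\circ\psi_u$ in $C(X,A)$. It consists of the continuous functions $f$ with
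\begin{equation}\label{eq:fixed}
f(\xi)=g_{\xi_0}f(s\xi)g_{\xi_0}^*,\qquad\xi\in X.
\end{equation}

We solve \eqref{eq:fixed} by the stable and unstable set argument familiar from Liv\v{s}ic theory. If $\xi$ and $\xi'$ agree in all coordinates $k\ge0$, then
$$\|f(\xi)-f(\xi')\|=\|f(s^m\xi)-f(s^m\xi')\|\qquad(m\ge0),$$
and the right-hand side tends to zero by uniform continuity. If they agree in all coordinates $k<0$, the same holds with $s^{-m}$ in place of $s^m$. Given any two points of $X$, there is a third which agrees with the first for $k\ge0$ and with the second for $k<0$. So $f$ is constant. A constant satisfies \eqref{eq:fixed} exactly when it commutes with $g_1,\dots,g_n$. By Step 1, $\lambda_w(\O_n)'\cap\O_n\cong B$.
\end{proof}

\begin{corollary}
A nonzero $C^*$-algebra is isomorphic to $\lambda(\O_2)'\cap\O_2$ for some unital endomorphism $\lambda$ with $\lambda(\F_2)\subseteq\F_2$ if and only if it is separable, unital and exact.
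\end{corollary}

\begin{proof}
These are exactly the $C^*$-algebras which embed unitally in $\O_2$, by Kirchberg's embedding theorem, \cite{KP}.
\end{proof}

\section{Isomorphisms of $\O_2\otimes\O_2$ onto $\O_2$}\label{sec:iso}

Let $\mathcal B$ be the fixed point algebra of the action $t\mapsto\alpha_t\otimes\alpha_t$ on $\O_2\otimes\O_2$. It contains the unitary
$$u_0=S_1^*\otimes S_1+S_2^*\otimes S_2.$$
The elements of bidegree $(-k,k)$ form the space $(\F_2\otimes\F_2)u_0^k$, so $\mathcal B$ is generated by $\F_2\otimes\F_2$ and $u_0$. As shown in the first part of \cite[Proposition 3.3]{CRS}, this algebra is the crossed product of $\bigotimes_\Z M_2$ by the shift, with implementing unitary $u_0$. The Pimsner--Voiculescu sequence gives
\begin{equation}\label{eq:K1}
K_1(\mathcal B)\cong\Z[1/2],\qquad[u_0]\ne0.
\end{equation}

\begin{theorem}\label{thm:noiso}
There is no isomorphism $\sigma\colon\O_2\otimes\O_2\to\O_2$ with $\sigma(\F_2\otimes\F_2)\subseteq\F_2$.
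\end{theorem}

\begin{proof}
Suppose that $\sigma$ is one. The automorphisms $\gamma_t=\sigma^{-1}\alpha_t\sigma$ fix $\F_2\otimes\F_2$ pointwise. Put $T_i=S_i\otimes1$ and $\kappa=\varphi\otimes{\rm id}$. For $a\in\F_2\otimes\F_2$ we have $T_1a=\kappa(a)T_1$, and hence $\gamma_t(T_1)a=\kappa(a)\gamma_t(T_1)$. So $T_1^*\gamma_t(T_1)$ commutes with $\F_2\otimes\F_2$. By two applications of Lemma \ref{lem:avg} it is a scalar $\chi(t)$, and
$$\gamma_t(T_i)=\gamma_t(T_iT_1^*)\gamma_t(T_1)=T_iT_1^*\gamma_t(T_1)=\chi(t)T_i.$$
Thus $\chi$ is a continuous $2\pi$-periodic character, and the $\sigma(T_i)$ are homogeneous of a common degree $k$.

Let $V=\sigma(T_1)$. If $k\le0$, then $S_1^{-k}V$ is a non-unitary isometry in $\F_2$, which is impossible. So $k>0$, and the partial isometry $VS_1^{*k}\in\F_2$ shows that $\tau(VV^*)=2^{-k}$. On the other hand $\tau(VV^*)=1/2$, by uniqueness of the trace on $\F_2\otimes\F_2$. Hence $k=1$. The same argument applies to $1\otimes S_i$, and so $\gamma_t=\alpha_t\otimes\alpha_t$. But then $\sigma(\mathcal B)=\F_2$, which contradicts \eqref{eq:K1}.
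\end{proof}

\begin{remark}\label{rem:gap}
The last part of \cite[Proposition 3.3]{CRS} asserts that there are unitaries $z_m\in\mathcal B$ with $z_m(x\otimes1)z_m^*\to1\otimes x$ for all $x\in\O_2$. Equivalently, $z_m\kappa(z_m)^*\to u_0$. No such unitaries exist. Indeed, $\kappa(u_0)u_0^*$ lies in $\F_2\otimes\F_2$, so $\kappa_*$ fixes $[u_0]$. By \eqref{eq:K1}, $\kappa_*$ is then the identity on $K_1(\mathcal B)$. Each $z\kappa(z)^*$ with $z\in\U(\mathcal B)$ therefore has trivial class, whereas $u_0$ does not. The cause is a missing $K_1$-hypothesis in \cite[Theorem 3.1]{CRS}. Theorem 3.6 and Corollaries 3.7 and 3.8 of \cite{CRS} are nevertheless true, by the case $n=2$ of Corollary \ref{cor:mod4} and Theorem \ref{thm:main}.
\end{remark}

\end{document}
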